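\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\A{{\mathfrak A}}
\def\Aloc{{\mathfrak A}_{\rm loc}}
\def\H{{\cal H}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\ve{\varepsilon}
\def\v{\vskip 1em}
\def\bel{\begin{equation}\label}
\def\eeq{\end{equation}}
\def\endproof{\hfill$\Box$\goodbreak}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A Sharp Condition for the Existence of the Dynamics of Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the many-body terms of an interaction must decay, as a function of the
number of spins involved, in order that an infinite quantum spin system have a time evolution.
Let $w(s)$ be a non-decreasing weight, with $w(s)/s$ non-increasing. We prove that the bound
$\sup_x\sum_{X\ni x}w(|X|)\|\Phi(X)\|<\infty$ guarantees the existence of the dynamics if and only if
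$\int_1^\infty w(s)s^{-2}ds=\infty$. When the integral diverges, (i) the thermodynamic limit exists and
the local observables are a core for its generator. When it converges, (ii) there is an interaction
whose derivation has no extension generating a contraction semigroup.
For translation invariant interactions and power weights $w(s)=s^\alpha$, the critical exponent is again $\alpha=1$.
\end{abstract}

\section{Introduction}
Consider the Heisenberg equation for a system of quantum spins, located at the points of a countable set $\Gamma$:
\bel{H}
{d\over dt}A(t)~=~\delta(A(t)),\qquad\qquad \delta(A)~\doteq~i\sum_X\,[\Phi(X),A].
\eeq
Here $X$ ranges over the finite subsets of $\Gamma$, and $\Phi(X)$ is the interaction energy of the spins in $X$.
If $\Gamma$ is finite, (\ref{H}) is a linear ODE. If $\Gamma$ is infinite, $\delta$ is well defined on local observables as soon as
\bel{abs}\sup_x\,\sum_{X\ni x}\|\Phi(X)\|~<~\infty,\eeq
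and a basic problem is to decide whether it generates a group of automorphisms of the algebra of observables.

The general existence theorems require a bound on the stronger norm
\bel{nw}\|\Phi\|_w~\doteq~\sup_x\,\sum_{X\ni x}w(|X|)\,\|\Phi(X)\|,\eeq
where $|X|$ is the number of points in $X$. The classical result, which goes back to Robinson \cite{R},
uses the exponential weight $w(s)=e^{\lambda s}$; see \cite[Theorem~6.2.4]{BR}.
The method of Lieb and Robinson \cite{LR} works as long as the first moment is finite, that is, for $w(s)=s$.
In particular it covers the interactions with finite $F$-norm studied in \cite{NOS,NSY}; see also \cite{RWW} for irreversible dynamics.
Other criteria rely on a special structure, such as commutativity of the terms or bounded surface energies \cite[Section~6.2.1]{BR}.
On the other hand, equilibrium statistical mechanics is commonly formulated under the assumption (\ref{abs}) alone.
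In recent work on this space of interactions \cite{JPS,TI}, those which generate a dynamics have to be singled out as a separate class.

Our goal is to locate the point, between the weights $w(s)=1$ and $w(s)=s$, where existence breaks down.
We show that the bound $\|\Phi\|_w<\infty$ guarantees the existence of the dynamics if and only if
\bel{crit}\int_1^\infty {w(s)\over s^2}\,ds~=~\infty.\eeq
Thus a finite first moment is not needed: the weights $s/\log s$ and $s/(\log s\,\log\log s)$ suffice, with no assumption on
the geometry of $\Gamma$ or on the diameters of the sets $X$. The weight $s/(\log s)^{1+\ve}$ does not suffice.
For translation invariant interactions on $\Z^d$ we obtain a counterexample with the weight $s/(\log s)^{2+\ve}$.
In this class the critical power is therefore determined, while the exact logarithmic correction remains open.

The existence proof combines Osgood's argument for ODEs with a quantum version of Liggett's estimate on
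the total influence of the sites \cite[Section~I.3]{Li}; estimates of this type on spin algebras appear in \cite{M}.
In the counterexamples, a signal arrives from infinity through a chain of interactions with summable delays.
Cascades which accumulate at the initial time are a known cause of ill-posedness for classical systems of infinitely many particles \cite{BN,La}.
Each link of our chain is a quantum clock in the sense of Peres \cite{P}. The use of entangled blocks of increasing size
to accelerate a signal is familiar from the state transfer protocol in \cite{T}.

Section~2 collects the definitions. In Section~3 we prove existence and uniqueness, under a condition which is implied by (\ref{crit}).
In Section~4 we construct an interaction with no dynamics, for every weight violating (\ref{crit}).
Translation invariant interactions are treated in Section~5.

\section{Dynamics of quantum spin systems}
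To each $x\in\Gamma$ we attach a finite dimensional Hilbert space. For a finite set $\Lambda\subset\Gamma$, call $\A_\Lambda$ the
algebra of operators on the tensor product of these spaces over $x\in\Lambda$. The union of the algebras $\A_\Lambda$ is the algebra $\Aloc$
of local observables, and its norm completion is denoted by $\A$.
An {\it interaction} is a family of self-adjoint elements $\Phi(X)\in\A_X$, indexed by the nonempty finite sets $X\subset\Gamma$.
We always assume (\ref{abs}), so that the series in (\ref{H}) converges absolutely for $A\in\Aloc$. For finite $\Lambda$, set
$$H_\Lambda\doteq\sum_{X\subset\Lambda}\Phi(X),\qquad \delta_\Lambda(A)\doteq i[H_\Lambda,A],\qquad
\tau^\Lambda_t(A)\doteq e^{itH_\Lambda}Ae^{-itH_\Lambda}.$$
We also write $\delta_\Gamma\doteq\delta$. The notation $\Lambda\uparrow\Gamma$ means that $\Lambda$ eventually contains every finite set.
\v
{\bf Definition 1.} The interaction $\Phi$ {\it generates a dynamics} if the following holds.
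\begin{itemize}
\item[(D1)] For every $A\in\A$, the norm limit $\tau_t(A)=\lim_{\Lambda\uparrow\Gamma}\tau^\Lambda_t(A)$ exists, uniformly for $t$ in bounded sets.
\item[(D2)] The maps $\tau_t$ form a strongly continuous group of $*$-automorphisms, whose generator is the closure of $\delta$.
\end{itemize}
By (D2), no other strongly continuous semigroup has a generator which extends $\delta$.
Our counterexamples violate both conditions, in a strong sense.
\v
{\bf Definition 2.} The interaction $\Phi$ {\it has no dynamics} if the following holds.
\begin{itemize}
\item[(N1)] For every $T>0$ there exists $A\in\Aloc$ such that $\tau_T^{\Lambda_k}(A)$ does not converge in norm along any sequence $\Lambda_k\uparrow\Gamma$.
\item[(N2)] No extension of $\delta$ generates a strongly continuous semigroup of contractions on $\A$.
\end{itemize}
Notice that (N2) rules out irreversible evolutions as well.

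By a {\it weight} we mean a non-decreasing function $w:[1,\infty[\,\to\,]0,\infty[$ such that $w(s)/s$ is non-increasing.
Weights given by a formula involving logarithms are understood to be modified for small $s$.
It is convenient to introduce the truncated first moment
\bel{M}M(s)~\doteq~\sup_x\,\sum_{X\ni x}\min\{|X|,s\}\,\|\Phi(X)\|,\qquad\qquad s\ge1.\eeq
This function is finite and non-decreasing. For every weight and all $n,s\geq 1$ one has $\min\{n,s\}\le w(n)\,s/w(s)$, as is seen by
considering the cases $n\le s$ and $n>s$. Hence
\bel{Mw}M(s)~\le~\|\Phi\|_w\,{s\over w(s)}\,.\eeq

{\bf Example 1.} Assume that $\sum_{X\ni x,y}\|\Phi(X)\|\le F(x,y)$ for all $x,y$, where $\sup_x\sum_yF(x,y)<\infty$.
Summing over $y$, we see that the first moment is finite and $M$ is bounded.
On the other hand, if we only know that
$$\sup_x\sum_{X\ni x,\ |X|\ge n}\|\Phi(X)\|~\le~{C\over n}\qquad\hbox{for all}~n\geq 1,$$
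then the first moment can be infinite, but $M(s)=O(\log s)$. Theorem~1 below applies in both cases.

\section{Existence without a finite first moment}
Throughout this section we assume that $\Phi\ne0$ and
\bel{osg}\int_1^\infty{ds\over s\,M(s)}~=~\infty.\eeq
By (\ref{Mw}), this holds if $\|\Phi\|_w<\infty$ for some weight satisfying (\ref{crit}).

Let $E_y:\A\to\A$ be the normalized partial trace over the site $y$. These maps are commuting contractions.
The dependence of an observable on the spin at $y$ is measured by
$$c_y(A)~\doteq~\|A-E_yA\|.$$
For $A\in\Aloc$, the vector $c(A)=(c_y(A))_{y\in\Gamma}$ has finite support.
Setting $E_X\doteq\prod_{z\in X}E_z$, a telescoping sum yields $\|A-E_XA\|\le\sum_{z\in X}c_z(A)$.
Since $E_XA$ commutes with $\A_X$, it follows that
\bel{comm}\big\|[\Phi(X),A]\big\|~\le~2\|\Phi(X)\|\sum_{z\in X}c_z(A).\eeq
For $n\ge1$, define
$$H_{\Lambda,n}~\doteq\sum_{X\subset\Lambda,\ |X|\le n}\Phi(X),\qquad\qquad
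R_n(y,z)~\doteq\sum_{X\ni y,z,\ |X|\le n}\|\Phi(X)\|.$$
The matrix $R_n$ is symmetric, has non-negative entries, and does not depend on $\Lambda$. As an operator on $\ell^1(\Gamma)$ it satisfies
\bel{Rn}\|R_n\|~=~\sup_z\sum_{X\ni z,\ |X|\le n}|X|\,\|\Phi(X)\|~\le~M(n).\eeq
The first of our two lemmas is a form of the Lieb--Robinson bound.
\v
{\bf Lemma 1.} {\it Let $A\in\A_\Lambda$ and $A(t)=e^{itH_{\Lambda,n}}Ae^{-itH_{\Lambda,n}}$. Then, componentwise,
$$c(A(t))~\le~e^{4tR_n}\,c(A)\qquad\qquad\hbox{for all}~t\ge0.$$}

{\bf Proof.} Fix $y$ and write $H_{\Lambda,n}=H'+H''$, where $H''$ is the sum of the terms with $y\in X$.
The map $[H',\cdot\,]$ commutes with $E_y$. Hence $F(t)\doteq(I-E_y)A(t)$ satisfies
$$\dot F~=~i[H',F]+i(I-E_y)[H'',A(t)].$$
The first term on the right generates a group of isometries, while $\|I-E_y\|\le2$. By Duhamel's formula and (\ref{comm}),
$$c_y(A(t))~\le~c_y(A)+4\int_0^t\sum_zR_n(y,z)\,c_z(A(s))\,ds.$$
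The vector $c(A(s))$ is bounded in $\ell^1$, and $R_n$ is a bounded operator which preserves positivity.
Iterating the inequality we obtain the result.
\endproof
\v
When $M$ is unbounded, no fixed cutoff $n$ need give a good approximation over a long time interval.
We shall therefore let the cutoff grow with time, keeping it much larger than $\|c(A(t))\|_{\ell^1}$.
\v
{\bf Lemma 2.} {\it Assume (\ref{osg}), and let $A\in\Aloc$ and $T,\ve>0$ be given. Then there exist a finite set $\Lambda$ and a continuous,
piecewise smooth path $Y:[0,T]\to\A_\Lambda$, with $Y(0)=A$ and $\|Y(t)\|=\|A\|$, such that
\bel{app}\int_0^T\big\|\dot Y(t)-\delta_{\Lambda'}(Y(t))\big\|\,dt~\le~\ve\eeq
for every finite set $\Lambda'\supseteq\Lambda$, and also for $\Lambda'=\Gamma$.}
\v
{\bf Proof. 1.} Define
$$n_j\doteq4^j,\qquad\qquad h_j\doteq{\log2\over4M(n_j)}\,.$$
The integral in (\ref{osg}), restricted to $[n_j,n_{j+1}]$, is at most $\log4/M(n_j)$. Therefore $\sum_jh_j=\infty$.
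Call $a\doteq\|c(A)\|_{\ell^1}$ and choose an integer $k\geq 1$ so large that
\bel{k}2\log2\cdot4^{-k}a~\le~\ve/2.\eeq
Set $t_k=0$ and $t_{j+1}=t_j+h_j$ for $j\ge k$. Then $t_j\to\infty$.
For a finite set $\Lambda$ with $A\in\A_\Lambda$, let $Y$ and $b$ be the continuous solutions of
$$\left\{\begin{array}{ll}\dot Y=i[H_{\Lambda,n_j},Y],\quad&Y(0)=A,\\[1mm]
\dot b=4R_{n_j}b,&b(0)=c(A),\end{array}\right.\qquad\qquad t\in[t_j,t_{j+1}],\quad j\ge k.$$
Clearly $Y(t)\in\A_\Lambda$ and $\|Y(t)\|=\|A\|$. Applying Lemma~1 on each interval, we find $c(Y(t))\le b(t)$.
The function $b$ does not depend on $\Lambda$. By (\ref{Rn}) and the choice of $h_j$, its norm at most doubles on each interval, so that
\bel{b}\|b(t)\|_{\ell^1}~\le~2^{j-k+1}a\qquad\qquad\hbox{for}~t\in[t_j,t_{j+1}].\eeq

{\bf 2.} For $t\in\,]t_j,t_{j+1}[$, the difference $\delta_{\Lambda'}(Y)-\dot Y$ is a sum of terms $i[\Phi(X),Y]$ for which either
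$|X|>n_j$ or $X\not\subset\Lambda$. We have
$$\sum_{X\ni y,\ |X|>n_j}\|\Phi(X)\|~\le~{M(n_j)\over n_j}\,,\qquad\qquad
r_\Lambda(y)~\doteq\sum_{X\ni y,\ X\not\subset\Lambda}\|\Phi(X)\|~\le~M(1).$$
By (\ref{comm}) it follows that
\bel{def}\big\|\dot Y(t)-\delta_{\Lambda'}(Y(t))\big\|~\le~2\,{M(n_j)\over n_j}\,\|b(t)\|_{\ell^1}+2\sum_yb_y(t)\,r_\Lambda(y).\eeq
By (\ref{b}) and (\ref{k}), the time integral of the first term on the right is at most
$$\sum_{j\ge k}2h_j\,{M(n_j)\over4^j}\,2^{j-k+1}a~=~a\log2\sum_{j\ge k}2^{-j-k}~\le~{\ve\over2}\,.$$
Moreover, $r_\Lambda(y)\to0$ for each $y$ as $\Lambda\uparrow\Gamma$, while $b\in L^1([0,T];\,\ell^1(\Gamma))$.
By dominated convergence, the integral over $[0,T]$ of the last term in (\ref{def}) is at most $\ve/2$, provided that $\Lambda$ is large enough.
\endproof
\v
{\bf Theorem 1.} {\it Every interaction which satisfies (\ref{abs}) and (\ref{osg}) generates a dynamics.
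In particular, this is the case if $\|\Phi\|_w<\infty$ for a weight such that $\int_1^\infty w(s)s^{-2}ds=\infty$.}
\v
{\bf Proof. 1.} Given $A\in\Aloc$ and $T,\ve>0$, let $\Lambda$ and $Y$ be as in Lemma~2. For a finite set $\Lambda'\supseteq\Lambda$ we have
$${d\over ds}\,\tau^{\Lambda'}_{t-s}(Y(s))~=~\tau^{\Lambda'}_{t-s}\big(\dot Y(s)-\delta_{\Lambda'}(Y(s))\big).$$
Hence $\|\tau_t^{\Lambda'}(A)-Y(t)\|\le\ve$ for all $t\in[0,T]$. This shows that $\tau^{\Lambda'}_t(A)$ is a Cauchy net, uniformly on $[0,T]$.
Negative times are handled by replacing $\Phi$ with $-\Phi$. Since all maps $\tau^\Lambda_t$ are isometries and $\Aloc$ is dense, (D1) follows.
The group law, the algebraic identities and the strong continuity pass to the limit.

{\bf 2.} Let $\bar\delta$ be the generator of the group $\tau$. For $A\in\Aloc$ one has $\delta_\Lambda(A)\to\delta(A)$. Letting $\Lambda\uparrow\Gamma$ in
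$$\tau^\Lambda_t(A)~=~A+\int_0^t\tau^\Lambda_s(\delta_\Lambda(A))\,ds,$$
we see that $\bar\delta$ extends $\delta$. The operator $I-\bar\delta$ has a bounded inverse.
To prove (D2) it thus suffices to show that $(I-\delta)\Aloc$ is dense in $\A$.
Let $f$ be a bounded linear functional vanishing on this space, and let $Y$ be as in Lemma~2. Then
$${d\over dt}\Big(e^{-t}f(Y(t))\Big)~=~e^{-t}f\big(\dot Y(t)-\delta(Y(t))\big).$$
Using (\ref{app}) with $\Lambda'=\Gamma$, we obtain $|f(A)|\le\|f\|\,(e^{-T}\|A\|+\ve)$.
Since $A\in\Aloc$ and $T,\ve>0$ are arbitrary, $f=0$.
\endproof
\v
{\bf Remark 1.} Condition (\ref{osg}) is Osgood's condition for the ODE $\dot s=sM(s)$ to have global solutions.
One can think of $s$ as the number of spins on which an observable depends.
The same condition, in an equivalent form, characterizes the Markov branching processes which do not explode \cite[Chapter~V]{Ha}.

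\section{An interaction with no dynamics}
We now prove that (\ref{crit}) is necessary. The construction takes place on $\Gamma=\Z$, with spins equal to $1$.
The space at each site is $\C^3$, with an orthonormal basis $e_*,e_0,e_1$.
We regard $e_*$ as a vacant site, and the span $\C^2$ of $e_0,e_1$ as a site occupied by a qubit.
Let $q_x$ and $\nu_x$ be the orthogonal projections, at the site $x$, onto $\C^2$ and onto $\C e_1$ respectively.

For a set $B\subset\Z$ of $N$ sites, listed in increasing order, define
\bel{psi}\psi_B~\doteq~{1\over\sqrt{N+1}}\sum_{j=0}^Ne_1^{\otimes j}\otimes e_0^{\otimes(N-j)},\qquad\qquad
P_B~\doteq~\prod_{x\in B}q_x-|\psi_B\rangle\langle\psi_B|.\eeq
Then $P_B$ is an orthogonal projection, and it commutes with every $q_x$.
If each qubit in $B$ is rotated by a phase which is a large multiple of $1/N$, the vector $\psi_B$ becomes almost orthogonal to its initial position.
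The projection $P_B$ detects this change.

The blocks $B$ will be arranged in a tree. Set
$$N_m\doteq2^m,\qquad\qquad\ell_1\doteq1,\qquad\qquad\ell_{m+1}\doteq(N_m+2)\,\ell_m\,,$$
and define the {\it generations}
$$G_0\doteq\{0\},\qquad G_m\doteq\Big\{\sum_{i=1}^mk_i\ell_i\,;~~1\le k_i\le N_i\Big\},\qquad G\doteq\bigcup_{m\ge0}G_m\,.$$
Every integer $x\ge0$ has a unique expansion $x=\sum_ik_i\ell_i$ with digits $0\le k_i\le N_i+1$.
Hence the generations are disjoint, and $\ell_m\le x<\ell_{m+1}$ for $x\in G_m$, $m\geq 1$. For $x\in\Z$ we write
$$B_m(x)~\doteq~\{x+\ell_m,\ x+2\ell_m,\ \ldots,\ x+N_m\ell_m\}.$$
If $x\in G_{m-1}$, we call $B(x)\doteq B_m(x)$ a {\it block of generation $m$}, and its points the {\it children} of $x$.
These blocks form a partition of $G_m$. Finally, we fix coupling constants $J_m>0$ such that
\bel{J}\sum_{m\ge1}{1\over N_mJ_m}~<~\infty,\qquad\qquad J_m~\le~N_m^{-2/3}.\eeq

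Given a block $B$ of generation $m$ and an integer $L\ge m$, let $\eta=\eta(B,L)$ be the finite set consisting of $B$ and all its descendants,
up to generation $L$. On the space $\H_\eta\doteq(\C^2)^{\otimes\eta}$, consider the Hamiltonian
\bel{K}K(B,L)~\doteq~\sum_{j=m}^{L-1}~\sum_{x\in\eta\cap G_j}J_{j+1}\,\nu_x\,P_{B(x)}\,.\eeq
In words: as long as the children of $x$ are not in the state $\psi$, they rotate the qubit at $x$.

We shall compare two unit vectors in $\H_\eta$. The vector $\Psi^0$ is the tensor product of the vectors $\psi_{B'}$, over all blocks $B'\subseteq\eta$.
The vector $\Psi^1$ is defined in the same way, except that on each block of the last generation $L$ we replace $\psi_{B'}$ with the orthogonal vector
$(e_0^{\otimes N_L}-e_1^{\otimes N_L})/\sqrt2$.
\v
{\bf Lemma 3.} {\it Assume (\ref{J}). For every $T>0$ there exists a block $B$ such that, for all large $L$, the Hamiltonian $K=K(B,L)$ satisfies
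\bel{two}P_B\,e^{-iTK}\Psi^0~=~0,\qquad\qquad\big\|P_B\,e^{-iTK}\Psi^1\big\|^2~\ge~{1\over2}\,.\eeq}

{\bf Proof. 1.} Every term in (\ref{K}) annihilates $\Psi^0$, and so does $P_B$. This gives the first identity, for any block $B$.

Now fix $L$. All blocks of a given generation $m\le L$ yield isomorphic systems. Denote by $K_m$, $\Psi_m$ and $P_m$ the corresponding
objects $K(B,L)$, $\Psi^1$ and $P_B$, and set
$$p_m(t)~\doteq~\big\|P_m\,e^{-itK_m}\Psi_m\big\|^2.$$
Since $K_L=0$, we have $p_L\equiv1$. We shall estimate $p_m$ in terms of $p_{m+1}$.

{\bf 2.} Let $B$ be a block of generation $m<L$, and write $N=N_m$, $J=J_{m+1}$. Then $\Psi_m=\psi_B\otimes\Psi_{m+1}^{\otimes N}$, with one factor
$\Psi_{m+1}$ for each $x\in B$. The projections $\nu_x$, $x\in B$, commute with $K_m$.
On each of their joint eigenspaces, $K_m$ acts on the $N$ subtrees independently:
the subtree below $x$ evolves according to $K_{m+1}$ if $\nu_x=0$, and according to $K_{m+1}+JP_{m+1}$ if $\nu_x=1$. Define the unit vectors
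$$u_0\doteq e^{-itK_{m+1}}\Psi_{m+1},\qquad u_1\doteq e^{-it(K_{m+1}+JP_{m+1})}\Psi_{m+1},\qquad v_j\doteq u_1^{\otimes j}\otimes u_0^{\otimes(N-j)}.$$
We then have
$$e^{-itK_m}\Psi_m~=~{1\over\sqrt{N+1}}\sum_{j=0}^N\big(e_1^{\otimes j}\otimes e_0^{\otimes(N-j)}\big)\otimes v_j\,.$$
Call $\kappa\doteq\langle u_0,u_1\rangle$. Then $|\kappa|\le1$ and $\langle v_j,v_l\rangle=\kappa^{l-j}$ for $l\ge j$.
Projecting on $\psi_B$ and summing the geometric series, for $\kappa\ne1$ we obtain
\bel{pm}1-p_m(t)~=~{1\over(N+1)^2}\Big\|\sum_{j=0}^Nv_j\Big\|^2~\le~{2\over(N+1)^2}\sum_{j=0}^N\Big|\sum_{l=j}^N\kappa^{l-j}\Big|~\le~{4\over N\,|1-\kappa|}\,.\eeq

{\bf 3.} To estimate $\kappa$, introduce the operators
$$W(t)\doteq e^{itK_{m+1}}e^{-it(K_{m+1}+JP_{m+1})},\qquad\qquad P(t)\doteq e^{itK_{m+1}}P_{m+1}e^{-itK_{m+1}}.$$
They satisfy $\dot W=-iJP(t)W$. Hence $\|W(s)-I\|\le Js$, and
$$\Big\|W(t)-I+iJ\int_0^tP(s)\,ds\Big\|~\le~{J^2t^2\over2}\,.$$
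The expectations of $W(t)$ and $P(s)$ in the vector $\Psi_{m+1}$ are $\kappa$ and $p_{m+1}(s)$, respectively. Therefore
\bel{kap}N\,|1-\kappa|~\ge~NJ\int_0^tp_{m+1}(s)\,ds-{NJ^2t^2\over2}\,.\eeq

{\bf 4.} Define the times
$$\theta_m~\doteq~\sum_{j\ge m}{18\over N_jJ_{j+1}}\,.$$
By (\ref{J}) we can choose $m_0\geq 1$, depending only on $T$ and on the couplings, such that $\theta_{m_0}\le T$ and
$N_mJ_{m+1}^2T^2\le2$ for all $m\ge m_0$. We claim that, for $m_0\le m\le L$,
\bel{ind}p_m(t)~\ge~{1\over2}\qquad\qquad\hbox{for all}~t\in[\theta_m,T].\eeq
This is true for $m=L$. If it is true for $m+1$, and $t\in[\theta_m,T]$, then (\ref{kap}) yields
$$N\,|1-\kappa|~\ge~NJ\,{\theta_m-\theta_{m+1}\over2}-1~=~8.$$
By (\ref{pm}), this implies $p_m(t)\ge1/2$. By backward induction (\ref{ind}) holds for $m=m_0$.
We conclude by taking as $B$ any block of generation $m_0$.
\endproof
\v
The vacant states allow us to realize all the finite systems (\ref{K}) within one infinite system.
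Let $\eta$ be a finite set, and let $C\in\Aloc$ commute with every $q_x$.
Choose a finite set $\Lambda\supseteq\eta$ with $C\in\A_\Lambda$. The subspace $\H_\eta\otimes e_*^{\otimes(\Lambda\setminus\eta)}$ is a
joint eigenspace of the projections $q_x$, hence it is invariant under $C$. The restriction of $C$ defines an operator $C^\eta$ on $\H_\eta$, independent of $\Lambda$.
The map $C\mapsto C^\eta$ is a $*$-homomorphism.

An operator on $\H_\eta$ will also be regarded as an element of $\A_\eta$, vanishing on the orthogonal complement of $\H_\eta$.
As such, it commutes with every $q_x$.
We say that a state $\omega$ on $\A$ is {\it carried by $\eta$} if $\omega(q_x)=1$ for $x\in\eta$ and $\omega(q_x)=0$ for $x\notin\eta$.
In this case the density matrix of $\omega$ on $\A_\Lambda$ is supported on the above subspace, and therefore
\bel{car}\omega(C)~=~\omega(C^\eta).\eeq

{\bf Lemma 4.} {\it Assume (\ref{J}). Let $\Phi$ be a spin $1$ interaction on a set $\Gamma\supseteq\Z$, satisfying (\ref{abs}) together with the following conditions.
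\begin{itemize}
\item[(i)] Each $\Phi(X)$ commutes with every $q_x$.
\item[(ii)] For each set $\eta=\eta(B,L)$, only finitely many of the operators $\Phi(X)^\eta$ are nonzero, and their sum is $K(B,L)$.
\end{itemize}
Then $\Phi$ has no dynamics.}
\v
{\bf Proof. 1.} Given $T>0$, choose $B$ as in Lemma~3. For large $L$, set $\eta=\eta(B,L)$ and $K=K(B,L)$.
Let $\omega^0_L$ and $\omega_L^1$ be the states carried by $\eta$ which are given on $\H_\eta$ by the vectors $\Psi^0$ and $\Psi^1$.
These two states coincide on $\A_\Lambda$ whenever $\Lambda\cap G_L=\emptyset$. Since $\Aloc$ is dense, it follows that
\bel{weak}\lim_{L\to\infty}\big(\omega^1_L(C)-\omega^0_L(C)\big)~=~0\qquad\qquad\hbox{for every}~C\in\A.\eeq
By (\ref{two}) and (\ref{weak}), there is no element $C\in\A$ such that
\bel{imp}\omega_L^\sigma(C)~=~\omega_L^\sigma\big(e^{iTK}P_B^\eta\,e^{-iTK}\big)\qquad\qquad\hbox{for $\sigma=0,1$ and all large $L$.}\eeq

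{\bf 2.} For fixed $L$ and all sufficiently large $\Lambda$, assumptions (i)--(ii) yield $(H_\Lambda)^\eta=K$. Hence
$$\big(\tau^\Lambda_T(P_B)\big)^\eta~=~e^{iTK}P_B^\eta\,e^{-iTK}.$$
By (\ref{car}), a norm limit $C$ of any sequence $\tau_T^{\Lambda_k}(P_B)$ with $\Lambda_k\uparrow\Gamma$ would satisfy (\ref{imp}). This proves (N1).

{\bf 3.} Assume that an extension of $\delta$ generates a contraction semigroup $(\alpha_t)_{t\geq 0}$.
Since $\delta$ vanishes on the identity and on each $q_x$, these elements are fixed by $\alpha_t$.
The functional $\omega_t\doteq\omega_L^\sigma\circ\alpha_t$ has norm at most one and takes the value one at the identity.
It is thus a state, and it is carried by $\eta$.

Let $A$ be any operator on $\H_\eta$. Applying (\ref{car}) to each term of the series which defines $\delta(A)$, we find
$${d\over dt}\,\omega_t(A)~=~\omega_t(\delta(A))~=~\omega_t\big(i[K,A]\big).$$
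This is a closed, finite dimensional system of linear ODEs. Its unique solution is $\omega_t(A)=\omega_L^\sigma(e^{itK}Ae^{-itK})$.
Since $\omega_T(P_B)=\omega_T(P_B^\eta)$, the element $C=\alpha_T(P_B)$ satisfies (\ref{imp}). This contradiction proves (N2).
\endproof
\v
{\bf Theorem 2.} {\it Let $w$ be a weight such that $\int_1^\infty w(s)s^{-2}ds<\infty$. Then on every countably infinite set $\Gamma$ there
exists a spin $1$ interaction, with $\|\Phi\|_w<\infty$, which has no dynamics.}
\v
{\bf Proof.} We can assume $\Gamma=\Z$. Since $w(s)/s$ is non-increasing, the assumption implies $\sum_mw(N_m)/N_m<\infty$. Hence the constants
$$J_m~\doteq~\min\Big\{{1\over w(N_m)}\,,~N_m^{-2/3}\Big\}$$
satisfy (\ref{J}). Define
$$\Phi\big(\{x\}\cup B(x)\big)~\doteq~J_m\,\nu_x\,P_{B(x)}\qquad\qquad\hbox{for}~x\in G_{m-1},\quad m\ge1,$$
and let $\Phi$ vanish on all other sets. Each site belongs to at most two of these sets, once as a parent and once as a child.
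Moreover, $w(N_m+1)J_m\le2w(N_m)J_m\le2$. Therefore $\|\Phi\|_w\le4$.

Condition (i) in Lemma~4 is clear. The operator $(\nu_xP_{B(x)})^\eta$ vanishes unless $\{x\}\cup B(x)\subseteq\eta$.
For $\eta=\eta(B,L)$, the remaining terms are exactly those in (\ref{K}). Hence (ii) holds as well, and Lemma~4 applies.
\endproof
\v
{\bf Remark 2.} Condition (\ref{osg}) is sharp in the same sense. Let $\mu$ be a positive non-decreasing function such that
$\mu(s)/s$ is non-increasing and $\int_1^\infty ds/(s\mu(s))<\infty$. Applying Theorem~2 with $w(s)=s/\mu(s)$ and using (\ref{Mw}),
we obtain an interaction with $M\le4\mu$ and no dynamics.

\section{Translation invariant interactions}
For a translation invariant interaction on $\Z^d$, a term involving $N$ sites has $N$ translates which contain the origin.
Simply adding all the translates of the terms in Theorem~2 would therefore multiply their contribution to (\ref{nw}) by a factor of order $N$.
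We avoid this loss by grouping together translates which have orthogonal ranges.
\v
{\bf Theorem 3.} {\it Let $w$ be a weight such that
\bel{root}\sum_{m\ge1}\Big({w(2^m)\over2^m}\Big)^{1/2}~<~\infty.\eeq
Then in every dimension $d\ge1$ there exists a translation invariant spin $1$ interaction on $\Z^d$, with $\|\Phi\|_w<\infty$, which has no dynamics.
One such interaction works for $w(s)=s/(\log s)^{2+\ve}$, for any given $\ve>0$, and hence for all the weights $s^\alpha$ with $0\le\alpha<1$.}
\v
{\bf Proof. 1.} We first take $d=1$. By (\ref{root}), the constants
$$J_m~\doteq~\min\Big\{\big(N_m\,w(N_m)\big)^{-1/2},~N_m^{-2/3}\Big\}$$
satisfy (\ref{J}), together with $\sum_mw(N_m)J_m<\infty$. For every $y\in\Z$ and $m\ge1$, consider the orthogonal projection
$$Q_m(y)~\doteq~(I-q_{y-\ell_m})\,\nu_y\,P_{B_m(y)}\,.$$
On its range, the site $y-\ell_m$ is vacant, while the sites $y,y+\ell_m,\ldots,y+N_m\ell_m$ are occupied.
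It follows that, for each $x\in\Z$, the projections $Q_m(x+k\ell_m)$ with $0\le k\le N_m$ are mutually orthogonal.
Indeed, if $k<k'$, the site $x+(k'-1)\ell_m$ is occupied on the range of the first and vacant on the range of the second.

All these projections are supported on $x+X_m$, where
$$X_m~\doteq~\{-\ell_m,\ 0,\ \ell_m,\ \ldots,\ 2N_m\ell_m\}.$$
We define a translation invariant interaction by setting
\bel{TI}\Phi(x+X_m)~\doteq~{J_m\over N_m+1}\sum_{k=0}^{N_m}Q_m(x+k\ell_m),\qquad\qquad x\in\Z,\quad m\ge1,\eeq
and $\Phi(X)=0$ for all other sets. By orthogonality, the norm of (\ref{TI}) is $J_m/(N_m+1)$.
Exactly $2N_m+2\le3N_m$ translates of $X_m$ contain the origin. Hence
$$\|\Phi\|_w~=~2\sum_mw(2N_m+2)\,J_m~\le~6\sum_mw(N_m)\,J_m~<~\infty.$$

{\bf 2.} Condition (i) in Lemma~4 is clear. To check (ii), let $\eta=\eta(B,L)$ and assume that $Q_m(y)^\eta\ne0$. Then
$$y+k\ell_m~\in~\eta~\subset~G\qquad\qquad\hbox{for}~k=0,1,\ldots,N_m\,.$$
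The $m$-th digit of a point of $G$ is at most $N_m$. Adding $\ell_m$ thus increases this digit by one, with no carry.
Since this can be done $N_m$ times without leaving $G$, the $m$-th digit of $y$ is zero. Therefore $y\in G_j$ for some $j<m$.
The point $y+\ell_m\in G$ has a nonzero $m$-th digit, so all its lower digits are nonzero. This forces $j=m-1$.

We conclude that $y\in\eta\cap G_{m-1}$ and $B_m(y)=B(y)\subset\eta$.
Conversely, for every such $y$ the site $y-\ell_m$ is negative, hence it is not in $\eta$, and $Q_m(y)^\eta=(\nu_yP_{B(y)})^\eta$.
Each projection $Q_m(y)$ appears in exactly $N_m+1$ of the terms (\ref{TI}). Therefore only finitely many $\Phi(X)^\eta$ are nonzero, and
$$\sum_X\Phi(X)^\eta~=~\sum_{m,y}J_m\,Q_m(y)^\eta~=~K(B,L).$$
By Lemma~4, $\Phi$ has no dynamics.

{\bf 3.} For $d\ge2$, we place a copy of this interaction on each line parallel to the first axis, and identify $\Z$ with the axis itself.
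This does not change $\|\Phi\|_w$. The terms on the other lines satisfy $\Phi(X)^\eta=0$, so Lemma~4 again applies.
\endproof
\v
{\bf Remark 3.} By Theorems~1 and 3, the translation invariant interactions with $\sum_{X\ni0}|X|^\alpha\|\Phi(X)\|<\infty$ all generate a dynamics
if and only if $\alpha\ge1$. We have not found the exact threshold among general weights in this class.
It is different from (\ref{crit}), as the weight
$$w(s)~=~{s\over\log s\,(\log\log s)^2}$$
shows. For this weight the integral in (\ref{crit}) converges, and Theorem~2 applies.
However, every translation invariant interaction with $\|\Phi\|_w<\infty$ satisfies (\ref{osg}).

To see this, set $s_k\doteq\exp(2^k)$ and
$$\beta_k~\doteq\sum_{X\ni0,\ s_{k-1}<|X|\le s_k}w(|X|)\,\|\Phi(X)\|,$$
so that $\sum_k\beta_k<\infty$. Notice that $s_k/w(s_k)\le k^22^k$ for large $k$, while $s_k/w(s_{k+1})$ is bounded.
Splitting the sum in (\ref{M}) at $|X|=s_{k+1}$, we find
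$$M(s_k)~\le~k^22^k\gamma_k\,,\qquad\qquad\gamma_k~\doteq~C\Big(2^{-k}+\sum_{j\le k+1}2^{j-k}\beta_j\Big),$$
for some constant $C$. The integral in (\ref{osg}) over $[s_{k-1},s_k]$ is thus at least $1/(2k^2\gamma_k)$.
Since $\sum_k\gamma_k<\infty$ and $\sum_k1/k=\infty$, the Cauchy--Schwarz inequality implies that $\sum_k1/(k^2\gamma_k)=\infty$.

\end{document}
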